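\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\cB}{\overline{B}}

\title[Growth of $p$-subharmonic functions in the plane]{Growth of $p$-subharmonic functions in the plane: the Alt--Caffarelli--Friedman and Beurling estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove growth estimates with optimal exponents for non-negative subsolutions of $\Delta_p u=0$ in a disc. If $u$ vanishes on a continuum joining the center to the boundary, then $u=O(|x|^{1-1/p})$; this extends Beurling's estimate to every $p\in(1,+\infty)$. If two subsolutions have disjoint positivity sets and $16/15\le p\le16$, then their Alt--Caffarelli--Friedman functional is non-decreasing up to a multiplicative constant, which cannot be removed unless $p=2$. For $|p-3|\le\sqrt3$ we obtain the sharp Denjoy--Carleman--Ahlfors estimate for any number of subsolutions. No regularity of the positivity sets and no free boundary condition are assumed. All three results come from one exact monotonicity formula.
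\end{abstract}

\maketitle

\section{Introduction}

In \cite{acr}, Al\'ias, Colombo and Rigoli found the optimal lower bound for the growth of $\int_{B_r}u_+^\beta$, $\beta>p-1$, when $\Delta_pu\ge\lambda u^{p-1}$ on the positivity set of $u$ in a complete manifold. Here $\lambda>0$ and
\[
\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)\,,\qquad 1<p<+\infty\,.
\]
Their idea is to add an integral $G$ of order zero to a weighted energy $H$, and to choose the weights so that Young's inequality loses nothing on the extremal solutions. The sum then satisfies a first order differential inequality with the best constant.

The purpose of this paper is to study a different question, in which there is no potential and growth is forced by the zero set of $u$. Let $B_r\subseteq\R^2$ be the disc of radius $r$ centered at the origin. We denote by $\Sub(R)$ the class of non-negative $u\in C(\cB_R)$ that are of class $W^{1,p}_\loc$ and satisfy $\Delta_pu\ge0$ weakly on $\{u>0\}\cap B_R$, and we set
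\[
M_u(r):=\max_{\cB_r}u\,.
\]
For $u_1,u_2\in\Sub(R)\cap W^{1,p}(B_R)$ with $u_1u_2\equiv0$, consider
\[
J_p(r):=\frac1{r^4}\int_{B_r}|\nabla u_1|^p\int_{B_r}|\nabla u_2|^p\,.
\]
Alt, Caffarelli and Friedman \cite{acf} proved that $J_2$ is non-decreasing. The resulting bound on $J_2$ at small scales is a basic tool for two-phase free boundary problems. Whether such a bound holds for $p\ne2$ is a well known open problem, and the regularity theory for the two-phase $p$-Laplacian has had to be developed without it, see \cite{dk1,bf}. The closest result we know of is due to Dipierro and Karakhanyan \cite{dk2}. They proved a discrete monotonicity property of $J_p$ when $p$ is sufficiently close to $2$, the functions $u_1,u_2$ are the phases of a minimizer of a Bernoulli functional, and the free boundary is not flat at the origin. Our first result needs neither minimality nor any information on the free boundary.

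\begin{theorem}\label{t-acf}
Let $\frac{16}{15}\le p\le16$. There exists $C=C(p)$ such that, if $u_1,u_2\in\Sub(R)\cap W^{1,p}(B_R)$ and $u_1u_2\equiv0$, then
\begin{equation}\label{acf}
J_p(r)\le C\,J_p(R)\qquad\forall\,0<r\le R\,.
\end{equation}
\end{theorem}

\begin{remark}
For every $p\neq2$, inequality \eqref{acf} is false with $C=1$. The quantity which is exactly monotone is a different one. Both facts are explained in Section \ref{sec4}.
\end{remark}

For a single subharmonic function vanishing on a continuum, the corresponding classical result is Beurling's estimate \cite{be}, with exponent $1/2$. When $p\ne2$, decay with some positive exponent follows from Maz'ya's boundary estimate, see \cite[Chapter 6]{hkm}. The exact rate is known in sectors, and it is $1-1/p$ for a straight slit \cite{ar,ls}. To our knowledge the optimal exponent for a general continuum was not known for any $p\ne2$; the lack of a suitable monotonicity formula in this setting is pointed out in \cite{bl}. We determine this exponent for all $p$.

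\begin{theorem}\label{t-beu}
Let $p\in(1,+\infty)$ and $0<r\le R$. If $u\in\Sub(R)$ vanishes on a continuum $E\subseteq\cB_R$ meeting both $\cB_r$ and $\partial B_R$, then
\[
M_u(r)\le C\left(\frac rR\right)^{1-\frac1p}M_u(R)
\]
with $C=C(p)$.
\end{theorem}

In particular, a $p$-harmonic function that vanishes continuously on a relatively open part of the boundary of a simply connected plane domain is $O(|x-z|^{1-1/p})$ at each point $z$ of that part. To see this, apply the theorem to its positive and negative parts, extended by zero.

Both theorems follow from a statement about $N$ functions. For $k\ge1-1/p$ set
\begin{equation}\label{ab}
a:=1+(p-1)(k-1)\,,\qquad b:=(p-1)k\,,\qquad
\Theta(k):=\frac{\pi}{\sqrt a+\sqrt b}\left(\frac1{\sqrt a}+\frac{p-1}{\sqrt b}\right).
\end{equation}
The function $\Theta$ decreases strictly from $2\pi$ to $0$. Hence for each integer $N\ge1$ there is a unique $k_N$ with $\Theta(k_N)=2\pi/N$. We have $k_1=1-1/p$ and $k_2=1$, while $k_N=N/2$ if $p=2$.

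\begin{theorem}\label{main}
Let $p\in(1,+\infty)$ and $N$ satisfy one of the conditions
\begin{equation}\label{pN}\tag{$C_{p,N}$}
N=1\,;\qquad N=2\ \text{ and }\ \tfrac{16}{15}\le p\le16\,;\qquad N\ge3\ \text{ and }\ |p-3|\le\sqrt3\,.
\end{equation}
Let $0<r\le R$ and let $u_1,\dots,u_N\in\Sub(R)$ satisfy $u_iu_j\equiv0$ for $i\ne j$. If $N=1$, suppose that $u_1$ vanishes on a continuum $E\subseteq\cB_R$ meeting $\cB_r$ and $\partial B_R$. Then
\begin{equation}\label{prod}
\prod_{j=1}^NM_{u_j}(r)\le C\left(\frac rR\right)^{Nk_N}\prod_{j=1}^NM_{u_j}(R)
\end{equation}
with $C=C(p,N)$. The exponent $Nk_N$ cannot be increased.
\end{theorem}

Letting $R\to+\infty$ we get a theorem of Denjoy--Carleman--Ahlfors type, see \cite{ah,ca} for $p=2$. Suppose that $N\ge2$ and \eqref{pN} holds, that $u$ is a continuous subsolution on $\R^2$, and that $\{u>0\}$ has at least $N$ components. Applying \eqref{prod} to the restrictions of $u$ to $N$ of them, extended by zero, gives
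\[
\liminf_{R\to+\infty}R^{-k_N}M_u(R)>0\,.
\]

Let us comment on the method. Our monotone quantity resembles the sum $G+H$ in \cite{acr}, where the weights depend on the radius only. Our extremal solutions are not radial, so the weights must also vary along circles. We let them depend on an angle $\psi$, which is read off from the solution and its conjugate function, in the manner of a Weierstrass field of extremals. With this choice the derivative of $G+H$ contains the remainders of two Young inequalities and one mixed term, and the product of the remainders controls the square of the mixed term. To pass from $G+H$ back to the size of the solution we use a version of Ahlfors' length--area argument \cite{ah}.

The method has two limitations. It is two-dimensional, because it uses the conjugate function. Moreover, for $N\ge2$ we do not know whether \eqref{prod} holds outside the ranges in \eqref{pN}. These ranges are needed only for one pointwise inequality, see Remark \ref{r-limit}.

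Section \ref{sec2} fixes the terminology and reduces matters to $p$-harmonic functions on smooth Jordan domains. Section \ref{sec3} contains the monotonicity formula, the proof of Theorem \ref{main} (whose case $N=1$ is Theorem \ref{t-beu}) and the extremal examples. Theorem \ref{t-acf} is deduced in Section \ref{sec4}.

\section{Definitions and notation}\label{sec2}

We write $q:=p-1$. Polar coordinates are $(r,\theta)$, and $\tau:=\log r$. Circles are oriented counterclockwise. For an open set $\Omega$ we denote by $\Theta_\Omega(r)\in[0,2\pi]$ the angular measure of $\Omega\cap\partial B_r$. We shall use the following known facts.

\begin{itemize}
\item[(F1)] If $U$ is open and bounded, $u,w\in C(\overline U)\cap W^{1,p}_\loc(U)$, $\Delta_pu\ge0=\Delta_pw$ in $U$ and $u\le w$ on $\partial U$, then $u\le w$ in $U$, see \cite{hkm}.
\item[(F2)] On a smooth bounded domain $\Omega$, the $p$-harmonic function $w$ with given smooth boundary values belongs to $C^1(\overline\Omega)$, see \cite{li}. If $w$ is not constant, its extrema are attained only on $\partial\Omega$, and its normal derivative is non-zero at those points, see \cite{va}.
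\item[(F3)] The complex gradient $w_{x_1}-iw_{x_2}$ of a planar $p$-harmonic function is quasiregular \cite{bi,ma}, so it obeys the argument principle. Thus, if $\Omega$ is a Jordan domain, $w\in C^1(\overline\Omega)$ and $\nabla w$ is non-zero with winding number $0$ along $\partial\Omega$, then $\nabla w\ne0$ in $\Omega$.
\end{itemize}

If $w\in C^1(\overline\Omega)$ is $p$-harmonic on a smooth Jordan domain $\Omega$, its \emph{conjugate function} $w^*\in C^1(\overline\Omega)$ is defined up to a constant by
\[
\nabla w^*=|\nabla w|^{p-2}(-w_{x_2},w_{x_1})\,,
\]
as in \cite{al}. The two gradients are orthogonal, and the Jacobian of $(w,w^*)$ is $|\nabla w|^p$. We call $(\Omega,w)$ a \emph{simple pair for $B_R$} if, in addition,
\begin{itemize}
\item[(i)] $w>0$ in $\Omega$ and $w=0$ on $\partial\Omega\cap B_R$;
\item[(ii)] $\nabla w\ne0$ on $\overline\Omega$ and $(w,w^*)$ is injective on $\overline\Omega$.
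\end{itemize}

A \emph{crosscut} of $B_R$ is a smooth simple arc in $\cB_R$ that meets $\partial B_R$ exactly at its two endpoints, and transversally. The two components of its complement in $\cB_R$ are its \emph{sides}.

\begin{lemma}\label{l-cut}
Let $K,E\subseteq\cB_R$ be disjoint continua, both meeting $\partial B_R$. Every neighbourhood of $K$ contains a crosscut having $K$ and $E$ on different sides.
\end{lemma}

\begin{proof}
Take a smooth $f$ which is $0$ on $K$, and is $1$ on $E$ and outside the neighbourhood. Let $t\in(0,1)$ be a regular value of $f$ and of $f|_{\partial B_R}$. The set $\{f=t\}\cap\cB_R$ is a finite disjoint union of crosscuts and closed curves, each of which disconnects $\cB_R$. So the graph having these curves as edges and the complementary regions as vertices is a tree. Since $K$ and $E$ lie in different regions, a single curve separates them. It is not closed, because $K$ and $E$ both meet $\partial B_R$.
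\end{proof}

Given $u\in\Sub(R)$, $x_0\in B_R$ and $0<\eps<u(x_0)$, let $K(u,x_0,\eps)$ be the closure of the component of $\{u>\eps\}\cap B_R$ containing $x_0$. It is a continuum, and it meets $\partial B_R$ by (F1). The next lemma allows us to replace subsolutions by simple pairs.

\begin{lemma}\label{l-maj}
Suppose that $K=K(u,x_0,\eps)$ is contained in a side $S$ of a crosscut of $B_R$. Then there is a simple pair $(\Omega,w)$ for $B_{R/2}$ such that
\[
x_0\in\Omega\subseteq S\,,\qquad w(x_0)\ge u(x_0)-\eps\,,\qquad \max_{\overline\Omega}w=M_u(R)\,.
\]
\end{lemma}

\begin{proof}
Round off the two corners of $S\cap B_R$ inside small discs disjoint from $K\cup\cB_{R/2}$. We obtain a smooth Jordan domain $\Omega\subseteq S$ containing $K\cap B_R$. Its boundary consists of a subarc $\gamma_0$ of the crosscut, an arc $\gamma_1\supseteq K\cap\partial B_R$ of $\partial B_R$, and two connecting arcs. Choose smooth boundary values equal to $0$ on $\gamma_0$, equal to $M:=M_u(R)$ on $\gamma_1$, and with non-zero derivative in the interior of the connecting arcs. Let $w$ be their $p$-harmonic extension. By (F1) we have $w\ge u-\eps$ on $K$, and by (F2) we have $0<w<M$ in $\Omega$.

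Let us run along $\partial\Omega$ in the positive direction and measure the angle from the outer normal to $\nabla w$. By (F2) and the choice of the boundary values, this angle is well defined. It is $\pi$ on $\gamma_0$, lies in $(0,\pi)$ on the next arc, is $0$ on $\gamma_1$ and lies in $(-\pi,0)$ on the last arc. Its total variation is therefore $-2\pi$, counted with sign, while the normal turns by $2\pi$. So $\nabla w$ has winding number $0$, and $\nabla w\ne0$ on $\overline\Omega$ by (F3).

For $0<t<M$ the set $\{w=t\}$ is a compact one-dimensional manifold with two boundary points. It has no closed components, by (F1), so it is an arc. The sets $\{w=0\}=\gamma_0$ and $\{w=M\}=\gamma_1$ are arcs too. On each of these arcs $w^*$ is strictly monotone, and so $(w,w^*)$ is injective.
\end{proof}

Finally, on $\{(T,V):T\ge0\}\setminus\{(0,0)\}$ we use the coordinates $(\ell,\psi)\in\R\times[-\frac\pi2,\frac\pi2]$ given by
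\begin{equation}\label{coord}
T=e^{\ell}\cos\psi\,,\qquad V=e^{q\ell}\sin\psi\,.
\end{equation}
Thus $\ell$ is the unique solution of $T^2e^{-2\ell}+V^2e^{-2q\ell}=1$. With the abbreviations
\[
c:=\cos\psi\,,\qquad s:=\sin\psi\,,\qquad n:=c^2+qs^2
\]
we have
\begin{equation}\label{dcoord}
n\,\di\psi=e^{-q\ell}c\,\di V-qe^{-\ell}s\,\di T\,,\qquad \di T\wedge\di V=e^{p\ell}n\,\di\ell\wedge\di\psi\,.
\end{equation}
In particular \eqref{coord} is an orientation preserving diffeomorphism.

\section{Proof of the main theorem}\label{sec3}

We start from an estimate on the product of two remainders in Young's inequality.

\begin{lemma}\label{l-young}
For $\rho\ge0$ and $\chi\in\R$ let
\[
Y_1:=q\rho^p-p\rho^q\cos\chi+1\,,\qquad Y_2:=\rho^p-p\rho\cos\chi+q\,,\qquad W:=(\rho^q-\rho)\sin\chi\,.
\]
Then $Y_1,Y_2\ge0$ and
\begin{alignat}{2}
2(p-2)^2\,Y_1Y_2&\ge p^2q\,W^2&&\qquad\text{for every }p>1\,,\label{y1}\\
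Y_1Y_2&\ge q\,W^2&&\qquad\text{if }\ \tfrac{16}{15}\le p\le16\,.\label{y2}
\end{alignat}
\end{lemma}

\begin{proof}
Young's inequality gives $Y_1,Y_2\ge0$. We may assume $p\ne2$ and $\rho\notin\{0,1\}$, as otherwise $W=0$. Set $\kappa:=(p-2)/p$, $\sigma:=\frac p2\log\rho$ and $\xi:=\cos\chi$, so that $\rho=e^{(1-\kappa)\sigma}$, $\rho^q=e^{(1+\kappa)\sigma}$ and $1-\kappa^2=4q/p^2$. Then
\[
Y_1Y_2=p^2\rho^p(\mu-\xi)(\nu-\xi)\,,\qquad qW^2=p^2\rho^p\,\omega\,(1-\xi^2)\,,
\]
where $\omega:=(1-\kappa^2)\sinh^2\kappa\sigma$ and
\begin{align*}
\mu&:=\frac{q\rho+\rho^{-q}}p=e^{-\kappa\sigma}(\cosh\sigma+\kappa\sinh\sigma)>1\,,\\
\nu&:=\frac{\rho^q+q\rho^{-1}}p=e^{\kappa\sigma}(\cosh\sigma-\kappa\sinh\sigma)>1\,.
\end{align*}
By the inequality between arithmetic and geometric means,
\begin{align*}
(\mu-\xi)(\nu-\xi)&=\frac{\mu\nu-1}2(1-\xi^2)+\frac{(\mu-1)(\nu-1)}4(1+\xi)^2+\frac{(\mu+1)(\nu+1)}4(1-\xi)^2\\
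&\ge\frac12\left(\mu\nu-1+\sqrt{(\mu\nu-1)^2-(\nu-\mu)^2}\right)(1-\xi^2)\,.
\end{align*}
A change of sign of $\kappa$ or of $\sigma$ interchanges $\mu$ and $\nu$ and preserves $\omega$. Hence we may suppose $\kappa,\sigma>0$. Define
\[
F:=\frac{\sinh\sigma}{\sinh\kappa\sigma}\,,\qquad I:=\int_0^\sigma\frac{\sinh t\,\sinh\kappa t}{\sinh\sigma\,\sinh\kappa\sigma}\,\di t\,.
\]
We have $\mu\nu-1=(1-\kappa^2)\sinh^2\sigma=\omega F^2$ and
\[
\nu-\mu=2(\cosh\sigma\sinh\kappa\sigma-\kappa\sinh\sigma\cosh\kappa\sigma)=2(1-\kappa^2)\int_0^\sigma\sinh t\,\sinh\kappa t\,\di t=2\omega FI\,.
\]
Therefore
\begin{equation}\label{y3}
Y_1Y_2\ge\frac{F^2+F\sqrt{F^2-4I^2}}2\;qW^2\,.
\end{equation}
Since $\sinh t/\sinh t'\le\min\{t/t',e^{t-t'}\}$ for $0<t\le t'$, we get
\[
F\ge\frac1\kappa\,,\qquad F\ge e^{(1-\kappa)\sigma}\,,\qquad I\le\frac\sigma3\,,\qquad I\le\frac1{1+\kappa}\,.
\]
The first of these bounds and \eqref{y3} give \eqref{y1}.

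If $F^2\ge2$, then \eqref{y2} is immediate from \eqref{y3}. If $1<F^2<2$, the fraction in \eqref{y3} is at least $1$ exactly when $I^2\le1-F^{-2}$. For $\frac{16}{15}\le p\le16$ we have $3(1-\kappa^2)\ge\frac{45}{64}>\log2$, and so
\[
I^2\le\frac{\sigma}{3(1+\kappa)}\le\frac{\log F}{3(1-\kappa^2)}\le\frac{\log F}{\log2}\le1-F^{-2}\,.
\]
The last step is the concavity of $t\mapsto1-e^{-2t}$ on $[0,\frac12\log2]$.
\end{proof}

From now on we assume \eqref{pN}, we put $k:=k_N$, and $a,b>0$ are as in \eqref{ab}. Constants $C$ depend only on $p$ and $N$. Consider the positive functions of $\psi\in[-\frac\pi2,\frac\pi2]$
\[
D:=ac^2+bs^2\,,\qquad Q:=\frac{qa^2c^2+b^2s^2}{n}
\]
and define the three weights $\Psi,\Phi,g$ by
\begin{equation}\label{weights}
\Psi'=\frac nD\,,\quad\Psi(0)=0\,;\qquad
\Phi'=\frac{(b-a)\,sc\,n}{D^2}\,,\quad\Phi(\pm\tfrac\pi2)=0\,;\qquad
g=\frac{Q\,n}{kaD^2}\,.
\end{equation}
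The two conditions on $\Phi$ are compatible because $\Phi'$ is odd. The integrals of $c^2/D$ and $s^2/D$ over $[-\frac\pi2,\frac\pi2]$ are $\pi/(a+\sqrt{ab})$ and $\pi/(b+\sqrt{ab})$, so that
\begin{equation}\label{Psi}
\Psi(\pm\tfrac\pi2)=\pm\frac{\Theta(k)}2=\pm\frac\pi N\,.
\end{equation}
We also set $\Gamma:=\int_{-\pi/2}^{\pi/2}g>0$.

Let $(\Omega,w)$ be a simple pair for $B_R$. Fix a point $z\in\partial\Omega\cap B_R$ and normalize the conjugate function by $w^*(z)=0$. Then $z$ is the only zero of $(w,w^*)$. Through \eqref{coord}, the functions
\[
T:=k\,r^{-k}w\,,\qquad V:=a\,r^{-a}w^*
\]
define $\ell$ and $\psi$ as $C^1$ functions on $\overline\Omega\cap\{r>|z|\}$.

\begin{lemma}\label{l-point}
On $\Omega\cap\{r>|z|\}$ we have
\[
\mathcal E:=1-\partial_\theta\Psi(\psi)+\partial_\tau\Phi(\psi)+g(\psi)(\ell_\tau\psi_\theta-\ell_\theta\psi_\tau)\ge0\,.
\]
\end{lemma}

\begin{proof}
Let $X=(X_1,X_2)$ be the radial and angular components of $r^{1-k}\nabla w$, and let $A:=|X|^{p-2}X$. Since $q(k-1)=a-1$, the components of $r^{1-a}\nabla w^*$ are $(-A_2,A_1)$. Hence
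\[
T_\tau=k(X_1-T)\,,\quad T_\theta=kX_2\,,\quad V_\tau=-a(A_2+V)\,,\quad V_\theta=aA_1\,.
\]
Multiplying $w$ by a positive constant adds a constant to $\ell$ and does not change $\psi$. So we may assume that $\ell=0$, that is $(T,V)=(c,s)$, at the point under consideration. There, by \eqref{dcoord},
\begin{align*}
n\psi_\theta&=acA_1-bsX_2\,,\\
n\psi_\tau&=-ac(A_2+s)-bs(X_1-c)\,,\\
n(\ell_\tau\psi_\theta-\ell_\theta\psi_\tau)&=ka\,(|X|^p-cA_1+sX_2)\,.
\end{align*}
Substituting \eqref{weights} we find
\[
D^2\mathcal E=D^2-D(acA_1-bsX_2)+(a-b)sc\,\big[ac(A_2+s)+bs(X_1-c)\big]+Q\,(|X|^p-cA_1+sX_2)\,.
\]
We express $X$ and $A$ in the orthonormal basis $e=(c,-s)$, $f=(s,c)$, so that $X_1=cX_e+sX_f$ and $X_2=-sX_e+cX_f$, and likewise for $A$. Using
\[
D+(a-b)s^2=a\,,\qquad D-(a-b)c^2=b\,,\qquad D^2+(a-b)^2s^2c^2=a^2c^2+b^2s^2
\]
we obtain
\[
D^2\mathcal E=Q|X|^p+a^2c^2+b^2s^2-\alpha_1A_e-\alpha_2X_e-sc\,(Q+ab)(A_f-X_f)\,,
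\]
where $\alpha_1:=c^2(Q+a^2)$ and $\alpha_2:=s^2(Q+b^2)$. The definition of $Q$ gives
\[
q\alpha_1+\alpha_2=pQ\,,\qquad\alpha_1+q\alpha_2=p(a^2c^2+b^2s^2)\,.
\]
Thus, writing $(X_e,X_f)=\rho(\cos\chi,\sin\chi)$, in the notation of Lemma \ref{l-young} we have
\begin{equation}\label{ident}
pD^2\mathcal E=c^2(Q+a^2)\,Y_1+s^2(Q+b^2)\,Y_2-p\,sc\,(Q+ab)\,W\,.
\end{equation}
The right-hand side is non-negative provided that
\begin{equation}\label{disc}
4\,\delta\,Y_1Y_2\ge p^2W^2\,,\qquad\text{where}\quad\delta:=\frac{(Q+a^2)(Q+b^2)}{(Q+ab)^2}=1+\frac{(b-a)^2}{Q+2ab+a^2b^2/Q}\,.
\end{equation}
Now $Q$ is a convex combination of $qa^2$ and $b^2/q$, whose product is $a^2b^2$. Hence
\[
Q+2ab+\frac{a^2b^2}Q\le qa^2+2ab+\frac{b^2}q=q(a+k)^2\,.
\]
Since $b-a=p-2$, it follows that
\[
\delta\ge1+\frac{(p-2)^2}{q(a+k)^2}\,.
\]
If $N=1$, then $a+k=1$, so $\delta\ge(p-2)^2/q$ and \eqref{disc} follows from \eqref{y1}. If $N=2$, then $a+k=2$, so $\delta\ge p^2/(4q)$ and \eqref{disc} follows from \eqref{y2}. If $N\ge3$, condition \eqref{pN} reads $(p-2)^2\le2q$, so $\delta\ge1\ge(p-2)^2/(2q)$ and \eqref{disc} follows from \eqref{y1}.
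\end{proof}

We call $r\in(|z|,R)$ \emph{regular} if $\partial B_r$ is transversal to $\partial\Omega$. By Sard's theorem almost every $r$ is regular. For such $r$ we define
\begin{equation}\label{GH}
G(r):=\int_{\Omega\cap\partial B_r}\Phi(\psi)\,\di\theta\,,\qquad H(r):=\int_{\Omega\cap\partial B_r}\ell\,g(\psi)\,\di\psi\,.
\end{equation}
The following is our monotonicity formula.

\begin{proposition}\label{p-mono}
For all regular $r_1<r_2$,
\begin{equation}\label{mono}
(G+H)(r_2)-(G+H)(r_1)\ge\int_{r_1}^{r_2}\left(\frac{2\pi}N-\Theta_\Omega(t)\right)\frac{\di t}t\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $U:=\Omega\cap\{r_1<r<r_2\}$. On $\partial\Omega\cap\overline U$ we have $\psi=\frac\pi2\operatorname{sgn}w^*$, which is locally constant. So the form $\Phi(\psi)\,\di\theta+\ell g(\psi)\,\di\psi$ vanishes along this set. Stokes' theorem, which holds for $\ell,\psi\in C^1(\overline U)$ by approximation, and Lemma \ref{l-point} give
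\begin{align*}
(G+H)(r_2)-(G+H)(r_1)&=\int_U\big[\partial_\tau\Phi(\psi)+g(\psi)(\ell_\tau\psi_\theta-\ell_\theta\psi_\tau)\big]\,\di\tau\,\di\theta\\
&\ge\int_U\big[\partial_\theta\Psi(\psi)-1\big]\,\di\tau\,\di\theta\,.
\end{align*}
It remains to check that $\int_{\Omega\cap\partial B_r}\di\Psi(\psi)=2\pi/N$ for regular $r$. By \eqref{Psi}, this integral is $\pi/N$ times the sum of the increments of $\operatorname{sgn}w^*$ between the endpoints of the arcs of $\Omega\cap\partial B_r$. Together with the positively oriented arcs of $\partial\Omega\cap B_r$, these arcs form the cycle $\partial(\Omega\cap B_r)$. Along $\partial\Omega\cap B_r$ the derivative of $w^*$ is $-|\nabla w|^q<0$, and $w^*$ vanishes only at $z$. So the increments over the arcs of $\partial\Omega\cap B_r$ add up to $-2$, and those over the arcs of $\Omega\cap\partial B_r$ add up to $2$.
\end{proof}

Clearly $|G|\le C$. We next compare $H$ with the size of $w$.

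\begin{lemma}\label{l-H}
Let $r$ be regular. Then
\begin{equation}\label{Hup}
H(r)\le\Gamma\log\frac{\max_{\overline\Omega}w}{r^k}+C\,.
\end{equation}
If $x_0\in\Omega$ and the segment $[x_0,z)$ is contained in $\Omega\cap\cB_{r/2}$, then
\begin{equation}\label{Hlow}
H(r)\ge\Gamma\log\frac{w(x_0)}{r^k}-C\,.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $w$ and $w^*$ by $r^{-k}w(r\,\cdot)$ and $r^{-a}w^*(r\,\cdot)$, we may assume $r=1$. The map $Z:=(kw,aw^*)$ is an orientation preserving $C^1$ embedding of $\overline\Omega$, and it agrees with $(T,V)$ on $\partial B_1$. Let $\Sigma\subseteq\R\times(-\frac\pi2,\frac\pi2)$ be the set $Z(\Omega\cap B_1)$, read in the coordinates \eqref{coord}.

Near $z$, the map $Z$ sends $\partial\Omega$ into $\{T=0\}$ and has positive Jacobian. So $Z(\Omega\cap B_1)$ contains an open half-disc centered at the origin, that is, $\Sigma\supseteq\{\ell\le-L\}$ for all large $L$. By Stokes' theorem,
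\[
\int_{\Sigma\cap\{\ell>-L\}}g\,\di\ell\,\di\psi=H(1)+\Gamma L\,.
\]
Consequently, for every $\ell_0\in\R$,
\begin{equation}\label{Hrep}
H(1)=\Gamma\ell_0+\int_{\Sigma\cap\{\ell>\ell_0\}}g\,\di\ell\,\di\psi-\int_{\{\ell<\ell_0\}\setminus\Sigma}g\,\di\ell\,\di\psi\,.
\end{equation}

\noindent\textbf{Proof of \eqref{Hup}.} Take $\ell_0:=\log(k\max w)$. On $\Sigma$ we have $\ell\le\ell_0-\log\cos\psi$. So the first integral in \eqref{Hrep} is at most $\int_{-\pi/2}^{\pi/2}g\,|\log\cos\psi|\,\di\psi<+\infty$.

\medskip

\noindent\textbf{Proof of \eqref{Hlow}.} Let $\ell_0$ be the $\ell$-coordinate of $Z(x_0)$, so that $\ell_0\ge\log(kw(x_0))$. Let $\mathcal B$ be the set of $t<\ell_0$ for which the segment $I_t:=\{t\}\times(-\frac\pi2,\frac\pi2)$ is not contained in $\Sigma$. The last integral in \eqref{Hrep} is at most $\Gamma|\mathcal B|$, so it is enough to prove $|\mathcal B|\le C$.

On $\Sigma$ define $h:=e^\ell/(|\nabla w|\circ Z^{-1})$. By \eqref{dcoord} and the change of variables formula,
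\begin{equation}\label{area}
\int_\Sigma h^p\,n\,\di\ell\,\di\psi=ka\,|\Omega\cap B_1|\le ka\pi\,.
\end{equation}
Let $t\in\mathcal B$. On $Z([x_0,z))$ the coordinate $\ell$ takes all values in $(-\infty,\ell_0]$, so $I_t$ contains the image of a point of $\Omega\cap\cB_{1/2}$. Follow $I_t$ from there to a first point not in $\Sigma$. The preimage of this path ends at a point of $\partial(\Omega\cap B_1)$ where $w>0$, hence at a point of $\partial B_1$. So the preimage has length at least $1/2$. Along it, since $\nabla w$ and $\nabla w^*$ are orthogonal,
\[
|\di x|\le\frac{|\di w|}{|\nabla w|}+\frac{|\di w^*|}{|\nabla w|^q}\le\left(\frac hk+\frac{h^q}a\right)|\di\psi|\,.
\]
Setting $P(t):=\int_{I_t\cap\Sigma}h^p\,\di\psi$, H\"older's inequality yields $1\le C\,(P(t)^{1/p}+P(t)^{q/p})$. Thus $P\ge1/C$ on $\mathcal B$. Since $n\ge\min\{1,q\}$, from \eqref{area} we conclude that $|\mathcal B|\le C$.
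\end{proof}

Combining these results we get an estimate of Carleman type.

\begin{proposition}\label{p-carl}
Let $(\Omega,w)$ be a simple pair for $B_R$, and let $0<r\le R$ be such that $\cB_r\not\subseteq\Omega$. Then for every $x_0\in\Omega\cap\cB_r$
\begin{equation}\label{carl}
w(x_0)\le C\left(\frac rR\right)^{k_N}\exp\left\{\frac1\Gamma\int_r^R\left(\Theta_\Omega(t)-\frac{2\pi}N\right)\frac{\di t}t\right\}\max_{\overline\Omega}w\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $|\Theta_\Omega-2\pi/N|\le2\pi$, so we may suppose $R>6r$. Join $x_0$ to a point of $\cB_r\setminus\Omega$ by a segment, and let $z$ be the first point of $\partial\Omega$ on it. Choose regular radii $r_1\in(2r,3r)$ and $r_2\in(R/2,R)$. By \eqref{Hlow} at $r_1$, \eqref{mono}, and \eqref{Hup} at $r_2$,
\[
\Gamma\log\frac{w(x_0)}{r_1^k}\le\Gamma\log\frac{\max w}{r_2^k}+\int_{r_1}^{r_2}\left(\Theta_\Omega(t)-\frac{2\pi}N\right)\frac{\di t}t+C\,.
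\]
Replacing $r_1,r_2$ by $r,R$ only changes $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $M_{u_j}(r)>0$ for all $j$. We may also assume that $R/r$ exceeds any given constant depending on $p$ and $N$, since $M_{u_j}$ is non-decreasing.

\medskip

\noindent\textbf{Case $N=1$.} Write $u=u_1$ and take $x_0\in\cB_r$ with $u(x_0)=M_u(r)$. The continuum $K(u,x_0,\frac12u(x_0))$ is disjoint from $E$. Lemmas \ref{l-cut} and \ref{l-maj} provide a simple pair $(\Omega,w)$ for $B_{R/2}$ with
\[
x_0\in\Omega\,,\qquad\Omega\cap E=\emptyset\,,\qquad w(x_0)\ge\tfrac12M_u(r)\,,\qquad\max w=M_u(R)\,.
\]
As $E$ meets $\cB_r$, we have $\cB_r\not\subseteq\Omega$. Since $\Theta_\Omega\le2\pi$, inequality \eqref{prod} follows from \eqref{carl}.

\medskip

\noindent\textbf{Case $N\ge2$.} Take $y_j\in\cB_r$ with $u_j(y_j)=M_{u_j}(r)=:2m_j$, and set
\[
K_j':=K(u_j,y_j,m_j)\,,\qquad v_j:=(u_j-m_j)\mathbf 1_{K_j'}\in\Sub(R)\,.
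\]
The continua $K_j'$ are pairwise disjoint, and $M_{v_j}(r)=m_j$. For $i\ne j$ and $r<t<R$, the set $K_i'$ contains a path in $\cB_t$ from $y_i$ to $\partial B_t$, on which $v_j=0$. By the case $N=1$, there is $\Lambda=\Lambda(p)>1$ such that $M_{v_j}(\Lambda r)\ge3m_j$, where we assume $\Lambda r\le R/2$.

Choose $x_j\in\cB_{\Lambda r}$ with $v_j(x_j)\ge3m_j$ and define
\[
K_j:=K(v_j,x_j,2m_j)\subseteq K_j'\,,\qquad E_j:=\cB_r\cup\bigcup_{i\ne j}K_i'\,.
\]
These are continua meeting $\partial B_R$. They are disjoint, because $v_j\ge2m_j$ on $K_j$ and $v_j\le m_j$ on $E_j$. Apply Lemma \ref{l-cut} in pairwise disjoint neighbourhoods of $K_1,\dots,K_N$. We get pairwise disjoint crosscuts with sides $S_j\supseteq K_j$ such that $S_j\cap E_j=\emptyset$.

Two sides of disjoint crosscuts are either nested, or cover $\cB_R$, or are disjoint. For $i\ne j$, the sides $S_i$ and $S_j$ are not nested, because $K_i\subseteq S_i\setminus S_j$ and $K_j\subseteq S_j\setminus S_i$. They do not cover $\cB_R$, because both miss $\cB_r$. Hence they are disjoint.

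By Lemma \ref{l-maj} there are simple pairs $(\Omega_j,w_j)$ for $B_{R/2}$ with
\[
x_j\in\Omega_j\subseteq S_j\,,\qquad w_j(x_j)\ge m_j\,,\qquad\max w_j\le M_{u_j}(R)\,.
\]
The domains $\Omega_j$ miss $\cB_r$ and satisfy $\sum_j\Theta_{\Omega_j}\le2\pi$. We apply \eqref{carl} to each pair, with radii $\Lambda r$ and $R/2$, and multiply the $N$ inequalities. The product of the exponential factors is at most $1$, and \eqref{prod} follows.

\medskip

\noindent\textbf{Sharpness.} The sector of opening $2\pi/N$ carries a positive $p$-harmonic function $r^kf(\theta)$ vanishing on its sides, where $k$ is determined by
\[
\frac{k-1}{\sqrt{k^2-\frac{p-2}{p-1}k}}=1-\frac2N\,,
\]
see \cite{ar,ls}. Since $a-1=b-q=q(k-1)$, we can rewrite \eqref{ab} as $\Theta(k)=\pi\big(1-q(k-1)/\sqrt{ab}\big)$, so this exponent is $k_N$. Let $u_1,\dots,u_N$ be rotated copies of this function on disjoint sectors, extended by zero. Then $\prod_jM_{u_j}(r)$ is a positive multiple of $r^{Nk_N}$, and \eqref{prod} fails with any larger exponent.
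\end{proof}

\section{The case $N=2$}\label{sec4}

In this section we return to the functional $J_p$. We first pass from the estimate on maxima to the estimate on energies.

\begin{proof}[Proof of Theorem \ref{t-acf}]
If $r\ge R/4$, then \eqref{acf} holds with $C=4^4$. Let $r<R/4$. We may assume $M_{u_j}(2r)>0$ for $j=1,2$, since otherwise $J_p(r)=0$. Test $\Delta_pu_j\ge0$ with $(u_j-\eps)_+\eta^p$, where $\eta$ is a standard cut-off function between $B_r$ and $B_{2r}$. Letting $\eps\to0^+$ we obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
\frac1{r^2}\int_{B_r}|\nabla u_j|^p\le C\left(\frac{M_{u_j}(2r)}r\right)^p.
\end{equation}
For $t\in(R/2,R)$, by (F1) each $u_j$ attains the value $M_{u_j}(t)>0$ at a point of $\partial B_t$, and the other function vanishes at that point. Hence $M_{u_j}(R/2)\le\int_{\partial B_t}|\nabla u_j|$ for almost every such $t$. Integrating in $t$ and using H\"older's inequality,
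\begin{equation}\label{osc}
\left(\frac{M_{u_j}(R/2)}R\right)^p\le\frac C{R^2}\int_{B_R}|\nabla u_j|^p\,.
\end{equation}
Since $k_2=1$, inequalities \eqref{cacc}, \eqref{prod} and \eqref{osc} give
\[
J_p(r)\le C\left(\frac{M_{u_1}(2r)M_{u_2}(2r)}{r^2}\right)^p\le C\left(\frac{M_{u_1}(R/2)M_{u_2}(R/2)}{R^2}\right)^p\le C\,J_p(R)\,.\qedhere
\]
\end{proof}

For $N=2$ the weights \eqref{weights} are $\Psi=\psi$, $\Phi=\frac12\log(n/q)$ and $g=q/n$, and $\Gamma=\pi\sqrt q$. Given a simple pair with $0\in\partial\Omega$ and $w^*(0)=0$, write
\[
w=re^\ell\cos\psi\,,\qquad w^*=re^{q\ell}\sin\psi
\]
and set
\[
\mathcal M_w(r):=\exp\left\{\frac1{\pi\sqrt q}\int_{\Omega\cap\partial B_r}\left(\frac{q\,\ell}{n}\,\di\psi+\frac12\log\frac nq\,\di\theta\right)\right\}.
\]
If $\Omega\cap B_R$ is a half-disc and $w$ is linear, $\mathcal M_w$ is a fixed multiple of the slope of $w$. Adding \eqref{mono} for two domains we get the following exact statement.

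\begin{corollary}
Let $\frac{16}{15}\le p\le16$, and let $(\Omega_1,w_1)$, $(\Omega_2,w_2)$ be simple pairs for $B_R$ with $\Omega_1\cap\Omega_2=\emptyset$ and $0\in\partial\Omega_1\cap\partial\Omega_2$. Then $\mathcal M_{w_1}\mathcal M_{w_2}$ is non-decreasing on the set of radii in $(0,R)$ that are regular for both domains.
\end{corollary}

\begin{remark}
The functional $J_p$ itself is not monotone for any $p\ne2$. By the Cauchy--Kovalevskaya theorem, near the origin there is an analytic $p$-harmonic function $u$ with $u=0$ and $u_{x_1}=1+(2-p)x_2^2$ on $\{x_1=0\}$. By uniqueness it is odd in $x_1$ and even in $x_2$. The equation then gives
\[
u=x_1+(2-p)\left(x_1x_2^2-\frac{x_1^3}{3q}\right)+O(|x|^5)\,.
\]
For its positive and negative parts we find
\[
J_p(r)=\frac{\pi^2}4\left(1-\frac{p(p-2)^2}{4q}\,r^2+O(r^4)\right)^2\qquad\text{as }r\to0^+\,.
\]
So $J_p(r)<J_p(0^+)$ for small $r>0$, and \eqref{acf} fails with $C=1$.
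\end{remark}

\begin{remark}\label{r-limit}
The restriction on $p$ in Theorem \ref{t-acf} enters only through \eqref{y2}, and the number $16$ has not been optimized. However, \eqref{y2} does fail when $p$ is very large or very close to $1$. Indeed, for each $\rho\notin\{0,1\}$ equality holds in \eqref{y3} for some $\chi$ with $\sin\chi\ne0$. If $\kappa\to1$ with $\sigma$ fixed, then $F\to1$ while $I$ has a positive limit, so the fraction in \eqref{y3} becomes smaller than $1$. This does not disprove \eqref{acf} for those $p$, but a proof would need a further idea.
\end{remark}

\end{document}
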